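\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\rt}{\mathbf T}
\newcommand{\e}{\mathbf E}
\newcommand{\p}[1]{\mathbf P\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Sharp bounds at the spectral edge of uniformly random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1\ge\dots\ge\lambda_n$ be the adjacency eigenvalues of a uniformly random tree on $n$ labelled vertices, and let $d_1\ge\dots\ge d_n$ be its degrees. We show that $\lambda_1^2-d_1\to1$ in $L^1$, find the exact exponent of its upper tail, and determine the asymptotic law of $\lambda_1$. We also show that $\lambda_k^2-d_k$ lies within $o(1)$ of $[\theta,1+\theta]$, simultaneously for all $k=o(n)$, where $\theta=0.542\ldots$ and both endpoints are optimal. This proves a conjecture of Addario-Berry, Lugosi and Oliveira. Finally, the top $n^{1/2-\eps}$ eigenvalues are simple and each of their eigenvectors is localized on a single star; the exponent $1/2$ is sharp.

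The eigenvalue bounds come from a truncated resolvent recursion. Localization comes from a switching argument.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\rt_n$ be a uniformly random tree with vertex set $[n]=\{1,\dots,n\}$. Denote its adjacency eigenvalues by $\lambda_1\ge\dots\ge\lambda_n$ and its degrees by $\Delta=d_1\ge\dots\ge d_n$. Addario-Berry, Lugosi and Oliveira \cite{ALO} proved that $\e|\lambda_1-\sqrt\Delta|\to0$, and that $\lambda_1-\sqrt\Delta\le\Delta^{-1/30+o(1)}$ with probability at least $1-n^{-0.8+o(1)}$. Our first theorem gives the sharp form of both statements and identifies the fluctuations of $\lambda_1$. Put
\[
L=\frac{\log n}{\log\log n},\qquad I(x)=x\log x-x+1,
\]
and let $\bar\Phi$ be the upper tail function of a standard Gaussian.

\begin{thm}\label{thm:top}
The following hold as $n\to\infty$.
\begin{enumerate}
\item[(a)] $\e|\lambda_1^2-\Delta-1|\to0$, and $\e|\lambda_1-\sqrt\Delta|\sim 1/(2\sqrt L)$.
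\item[(b)] If $\liminf s_n>1$ and $s_n\le\sqrt L/2$, then
\[
-\log\p{\lambda_1^2>\Delta+s_n}\sim\min\{L\,I(s_n),\,\log n\}.
\]
\item[(c)] Uniformly in $x\in\mathbb R$, we have $\p{\lambda_1^2\le x}=e^{-\Lambda_n(x)}+o(1)$, where
\[
\Lambda_n(x)=\sum_{m\ge1}\frac{n}{e\,(m-1)!}\,\bar\Phi\big(\sqrt m\,(x-m-1)\big).
\]
\end{enumerate}
\end{thm}

For example, (b) shows that for fixed $\gamma>0$,
\[
\p{\lambda_1^2-\Delta>\gamma\,\frac{\log\log n}{\log\log\log n}}=n^{-\min(\gamma,1)+o(1)}.
\]
So the exponents $1/30$ and $0.8$ above can be replaced by $1/2$ and $1$, and neither can be improved further.

The comparison between eigenvalues and degrees extends to the whole spectrum. The spectrum of a tree is symmetric, so we need only consider $k\le n/2$. Let $\theta=0.542\ldots$ be the unique solution in $(0,1)$ of $I(\theta)=I(1+\theta)$. We write ``whp'' for ``with probability tending to one''.

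\begin{thm}\label{thm:all}
Let $1\le k_n=o(n)$ and fix $\eps>0$. Then whp
\[
d_k+\theta-\eps\le\lambda_k^2\le d_k+1+\theta+\eps\qquad\text{for all }k\le k_n .
\]
If $k_n\ge n^\gamma$ for some fixed $\gamma>0$, then the minimum and maximum of $\lambda_k^2-d_k$ over $k\le k_n$ converge in probability to $\theta$ and $1+\theta$, respectively. Moreover, the sequence $\max_{k\le n/2}|\lambda_k^2-d_k|$ is tight.
\end{thm}

Let $a_n$ be a median of $\Delta$, and consider $k=\lceil\exp(\log^\beta n)\rceil$. It is shown in \cite{ALO} that $\e|\lambda_k-\sqrt{a_n}|\to0$ if $\beta<1/2$, and conjectured there that if $\beta\in(1/2,1]$ then whp $\lambda_k\le\sqrt{a_n}-c$ for some $c>0$. The next corollary proves the conjecture, for every $c$, and locates the transition exactly.

\begin{cor}\label{cor:conj}
Let $k=k_n\in[n]$ satisfy $\log k/\sqrt{\log n\log\log n}\to\gamma\in[0,\infty]$. Then $\sqrt{a_n}-\lambda_k\to\gamma/2$ in probability.
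\end{cor}

The authors of \cite{ALO} also expected the extreme eigenvectors to be localized. This is the case, up to a sharp threshold. For a vertex $v$, let $\mathbf s_v$ be the unit vector equal to $1/\sqrt2$ at $v$, to $1/\sqrt{2\deg v}$ at the neighbours of $v$, and to $0$ elsewhere.

\begin{thm}\label{thm:loc}
Fix $\eps\in(0,1/2)$. There are $c,C>0$ such that the following hold whp.
\begin{enumerate}
\item[(a)] The eigenvalues $\lambda_k$ with $k\le n^{1/2-\eps}$ are simple. There are distinct vertices $v_k$ such that the corresponding unit eigenvectors $x_k$, suitably signed, satisfy
\[
\|x_k-\mathbf s_{v_k}\|\le C\frac{\log\log n}{\sqrt{\log n}},\qquad
\sum_{u:\,\mathrm{dist}(u,v_k)>r}x_k(u)^2\le Ce^{-c\min(r,\,n^{\eps/5})}\quad(r\ge0).
\]
\item[(b)] For some $k\le n^{1/2+\eps}$, the eigenvalue $\lambda_k$ has multiplicity at least $n^{\eps/2}$, and has a unit eigenvector $x$ with $\|x\|_\infty\le n^{-\eps/4}$.
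\end{enumerate}
\end{thm}

The proofs use exact formulas for uniform labelled trees, and we do not treat other random tree models.

\subsection{Related work}

The bulk spectrum of large random trees was studied by Bhamidi, Evans and Sen \cite{BES}. To our knowledge, the results of \cite{ALO}, obtained by counting closed walks, are the best previously known for the spectral edge of $\rt_n$.

More is known for Erd\H os--R\'enyi graphs, beginning with the first-order asymptotics of Krivelevich and Sudakov \cite{KS}. For slowly growing mean degree, Alt, Ducatez and Knowles \cite{ADK1} expressed the extreme eigenvalues through the sizes of the first two spheres around vertices of high degree, and proved Poisson statistics and localization. The work closest to ours is that of Hiesmayr and McKenzie \cite{HM}, who treated constant mean degree. They describe the top $\exp(\log^{1/8}n)$ eigenvalues and prove localization of the top $\log^{o(1)}n$ eigenvectors. The two-sphere approximation behind Theorem~\ref{thm:top}(a,c) is the one used in these two papers, and part (c) is a counterpart for trees of their Poisson limits. Theorems~\ref{thm:all} and~\ref{thm:loc} reach much further into the spectrum.

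For mean degree between $\sqrt{\log n}$ and $\log n$, a localized phase was established in \cite{ADK2} by comparing the tunnelling amplitudes between localization centres with the spacings of their local eigenvalues. We follow that strategy, with a different anticoncentration argument. Buc-d'Alch\'e and Knowles \cite{BK} prove semilocalization for inhomogeneous random graphs, and localization when the large degrees are well separated. In $\rt_n$ the large degrees are mostly tied.

\subsection{Proof overview}

Let $Z(v)$ be the number of vertices at distance two from $v$. A vertex of large degree $m$ typically produces an eigenvalue whose square is close to $m+Z(v)/m$, and $Z(v)$ is approximately Poisson$(m)$. The squared eigenvalues therefore form clusters, one around each $m+1$. The upper tail of the cluster of degree $m$ meets the lower tail of the cluster of degree $m+1$ at $m+1+\theta$, which explains the constant $\theta$.

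To prove upper bounds we use the classical continued fraction for the resolvent of a tree, which also underlies the eigenvalue location algorithm of \cite{JT}. We truncate it so that it is monotone and has no poles. This produces a set of vertices whose removal brings the spectral radius below a given level. An induction on the size of the tree controls an exponential moment of the truncated recursion, uniformly in $n$. That uniformity is what lets us treat all $k=o(n)$ at once.

For localization, note that vertices of degree above $(1/2+\eps)L$ are at polynomial distance from one another. They thus interact very weakly, and it suffices to show that their local eigenvalues do not nearly coincide. We do so by sliding subtrees along the path between two such vertices. This generates a large class of equally likely trees, at most one of which can exhibit a near coincidence.

\subsection{Overview of the remainder of the paper}

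Section~\ref{sec:det} contains two deterministic bounds on eigenvalue counts. Section~\ref{sec:struct} estimates the quantities that appear in them. Section~\ref{sec:surgery} contains the switching argument, and Section~\ref{sec:end} proves the results stated above.

\section{\bf Deterministic bounds}\label{sec:det}

Let $T$ be a finite tree with adjacency matrix $A$. Write $B_r(v)$ for the rooted ball of radius $r$ around $v$, and $Z_r(v)$ for the number of vertices at distance $r$ from $v$, so that $Z=Z_2$. Set
\[
N(t)=\#\{k:\lambda_k>\sqrt t\},\qquad D(m)=\#\{v:\deg v>m\}.
\]
We will use the standard bounds $\sqrt\Delta\le\lambda_1\le2\sqrt\Delta$; see \cite{God}.

Given $\delta>0$ and $t>1+\delta$, let
\[
\varphi(s)=\frac{t}{\max\{t-s,\,1+\delta\}}\in\Big[1,\frac t{1+\delta}\Big]\qquad(s\ge0).
\]
For adjacent vertices $u,v$ define, recursively from the leaves,
\[
S(u\to v)=\sum_{w\sim u,\ w\ne v}X(w\to u),\qquad X(u\to v)=\varphi(S(u\to v)).
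\]
Finally, put
\[
S(v)=\sum_{u\sim v}X(u\to v),\qquad \cB=\{v:S(v)>t-\delta\}.
\]
Note that $S(u\to v)$ is the value of $S(u)$ computed in the component of $T-v$ containing $u$.

\begin{lem}\label{lem:upper}
The forest $T-\cB$ has spectral radius at most $\sqrt t$. Consequently $N(t)\le|\cB|$.
\end{lem}
\begin{proof}
Root $T$ arbitrarily and let $x$ be a vector vanishing on $\cB$. If $v$ has parent $p$, then
\[
2\sqrt t\,|x_vx_p|\le\frac{t}{X(v\to p)}x_v^2+X(v\to p)\,x_p^2 .
\]
Sum over all edges. If a non-root vertex $v$ is not in $\cB$, then $S(v\to p)\le S(v)-1\le t-1-\delta$, so the total coefficient of $x_v^2$ is $t/X(v\to p)+S(v\to p)=t$. If the root $v$ is not in $\cB$, its coefficient is $S(v)<t$. Hence $|\ip x{Ax}|\le\sqrt t\,\|x\|^2$. The second claim follows by Cauchy interlacing.
\end{proof}

\begin{lem}\label{lem:lower}
Let $U$ be a set of vertices at pairwise distances at least $6$, with $\deg v+Z(v)/\deg v>t$ for all $v\in U$. Then $N(t)\ge|U|$. In particular, $\lambda_1^2\ge\deg v+Z(v)/\deg v$ for every $v$.
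\end{lem}
\begin{proof}
The balls $B_2(v)$, $v\in U$, are the components of an induced subforest. If $\chi$ is the indicator of the neighbours of $v$, then $\|A\chi\|^2/\|\chi\|^2=\deg v+Z(v)/\deg v$, and $A\chi$ is supported on $B_2(v)$. So each component has an eigenvalue above $\sqrt t$, and interlacing concludes.
\end{proof}

\section{\bf Structural properties}\label{sec:struct}

\subsection{Degrees and neighbourhoods}

We use two classical facts; see \cite{Moon} and \cite[Section 5.3]{Sta}.

\begin{itemize}
\item[\bf F1] (Pr\"ufer code.) In a uniform forest on $n'$ labelled vertices with $r<n'$ prescribed roots, the numbers of children are distributed as follows. Throw $n'-r-1$ balls uniformly at the $n'$ vertices and one ball uniformly at the roots, all independently, and count the balls at each vertex.
\item[\bf F2] (Cayley's formula.) Consider a forest with $c$ components, in the $i$th of which $b_i$ vertices are allowed to receive new edges. It can be completed to a tree in $b_1\cdots b_c(b_1+\dots+b_c)^{c-2}$ ways.
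\end{itemize}

Fix a vertex $v$ of $\rt_n$. Given $B_r(v)$, the vertices at distance at least $r$ from $v$ span a uniform forest rooted at those at distance $r$. If this forest has $n'>Z_r$ vertices, then by {\bf F1} the variable $Z_{r+1}-1$ is Binomial$(n'-Z_r-1,Z_r/n')$. Therefore
\begin{equation}\label{eq:mgf}
\e\big[y^{Z_{r+1}(v)}\mid B_r(v)\big]\le ye^{(y-1)Z_r(v)}\qquad(y\ge1).
\end{equation}
We also get $\p{\deg v>m}\le1/m!$ and, taking $y=x$ in \eqref{eq:mgf},
\begin{equation}\label{eq:chernoff}
\p{Z(v)\ge xm\mid\deg v=d}\le xe^{-mI(x)}\qquad(d\le m,\ x\ge1).
\end{equation}
For $1\le m\le1+\log n$ and $1\le z\le\log^3n$, the binomial laws give, up to factors $1+O(n^{-1/2})$,
\begin{equation}\label{eq:local}
\p{\deg v=m}\approx\frac{1}{e\,(m-1)!},\qquad \p{Z(v)=z\mid\deg v=m}\approx\frac{e^{-m}m^{z-1}}{(z-1)!}.
\end{equation}
By Stirling's formula, the last expression is $\exp(-mI(z/m)+O(\log m))$ when $m\ge2$ and $z\le m^2$.

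Put $\mu_m=n/m!$. If $m\sim\alpha L$ then $m!$ and $m^m$ both equal $n^{\alpha+o(1)}$. The vector $(\deg v-1)_{v\in[n]}$ is multinomial, hence negatively associated \cite{DR}. So the factorial moments of $D(m)$ are at most the corresponding powers of $\e D(m)$, and for $m\le\log n$ and $n$ large,
\begin{equation}\label{eq:D}
\mu_m/3\le\e D(m)\le\mu_m,\qquad \mathrm{Var}\,D(m)\le\mu_m,\qquad \p{D(m)=0}\le e^{-\mu_m/3}.
\end{equation}
Let $m_0$ be the largest $m$ with $\mu_m\ge\log^2n$. Then $m_0\sim L$ and $\mu_{m_0}=L^{O(1)}$, and for large $n$,
\begin{equation}\label{eq:Delta}
\p{\Delta\le m_0}+\p{\Delta>\log n}\le n^{-2}.
\end{equation}

\begin{lem}\label{lem:counts}
(i) The expected number of ordered pairs of distinct vertices of degree greater than $m$ at distance at most $R$ is at most $nR(R+2m+1)/m!^2$.

(ii) Let $W$ count the vertices $v$ for which $(\deg v,Z(v))$ lies in a given set of pairs $(d,z)$ of positive integers with $1+d+z\le\log^3n$. For fixed $j$, the expected number of ordered $j$-tuples of such vertices at pairwise distances at least $5$ is $(1+O(n^{-1/2}))(\e W)^j$.
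\end{lem}
\begin{proof}
By {\bf F2}, a given tree on $h$ vertices of $[n]$ is contained in $\rt_n$ with probability $hn^{1-h}$. A pair as in (i) at distance $\ell$ yields a path of length $\ell$ with $m$ further leaves at each end. This tree has $h=\ell+1+2m$ vertices and at most $n^h/m!^2$ labelled copies with ordered ends. Summing over $\ell\le R$ gives (i).

For (ii), let $F_1,\dots,F_j$ be disjoint rooted trees of height two with labels in $[n]$. Say $F_i$ has $h_i$ vertices, $b_i$ of them at depth two, and put $h=\sum h_i$ and $b=\sum b_i$. By {\bf F2}, the probability that each $F_i$ is the ball of radius two around its root equals
\[
b_1\cdots b_j\,\frac{(n-h+b)^{n-h+j-2}}{n^{n-2}}=\big(1+O(h^2/n)\big)\prod_{i=1}^j b_i\,n^{1-h_i}e^{b_i-h_i}.
\]
Sum this over the admissible $F_i$ and compare with the case $j=1$. For any given isomorphism types, all but a fraction $O(h^2/n)$ of the $j$-tuples of labelled copies are disjoint. This gives (ii).
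\end{proof}

\subsection{The size of the exceptional set}

We now study the recursion of Section~\ref{sec:det} on $\rt_n$. We repeatedly use the following property. Given $B_r(v)$ and the vertex sets of the subtrees hanging from the vertices at distance $r$ from $v$, these subtrees are independent uniform trees.

\begin{lem}\label{lem:boot}
Fix $\delta>0$. For all sufficiently large $t$, all $n\ge1$ and all $v\in[n]$,
\[
\e\,t^{\varphi(S(v))}\le2t\qquad\text{and}\qquad\e\,t^{S(v)}\le2te^{2t}.
\]
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Write $S=S(v)$. For $a\in[0,1]$, the induction hypothesis applied to the branches at $v$, Jensen's inequality and \eqref{eq:mgf} give
\[
\e\,t^{aS}\le\e\,y^{\deg v}\le ye^{y-1},\qquad\text{where }y=(2t)^a.
\]
Taking $a=1$ proves the second bound. Taking $a=2/t$ gives $\e\,t^{2S/t}\le3/2$ for large $t$.

If $s\le t/2$, then $\varphi(s)=1+s/(t-s)\le1+2s/t$. The function $\varphi(s)-s$ is convex on $[t/2,t-1-\delta]$ and decreasing afterwards. So for $s>t/2$,
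\[
\varphi(s)-s\le\max\Big\{2-\frac t2,\ 1+\delta-\frac{\delta t}{1+\delta}\Big\}\le-ct,
\]
where $c=c(\delta)>0$. Thus $\e\,t^{\varphi(S)}\le\frac32t+t^{-ct}\cdot2te^{2t}\le2t$ once $t$ is large in terms of $\delta$ alone.
\end{proof}

Given $\eps\in(0,1/4)$, call a neighbour $u$ of $v$ \emph{heavy} if $S(u\to v)>(1-\eps)t$. Let $J$ be the number of heavy neighbours, and let $\xi$ be the sum of $X(u\to v)-1$ over the other neighbours. Then
\begin{equation}\label{eq:split}
S(v)\le\deg v+\xi+\frac{Jt}{1+\delta}.
\end{equation}

\begin{lem}\label{lem:excess}
Fix $\delta>0$ and $\eps\in(0,1/4)$. For all sufficiently large $t$, and all $n$, $d\le t$, $j\ge1$ and $a>0$,
\begin{align*}
\p{J\ge j\mid\deg v=d}&\le t^{-j(1-2\eps)t},\\
\p{\xi>(1+2\eps)Z(v)/t+a\mid\deg v=d}&\le2t^{-\eps^2at/4}.
\end{align*}
\end{lem}
\begin{proof}
Condition on $\deg v=d$. By Lemma~\ref{lem:boot} and the conditional independence of the branches, the probability that at least $j$ neighbours have $S(u\to v)>x$ is at most $(2t^2e^{2t}t^{-x})^j$. Taking $x=(1-\eps)t$ gives the first bound. Taking $x=\eps t$ gives a probability of at most $t^{-j\eps t/2}$.

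A neighbour that is not heavy contributes $S(u\to v)/(t-S(u\to v))\le1/\eps$ to $\xi$. So those with $S(u\to v)>\eps t$ contribute at most $a/2$ in total, except with probability $t^{-\eps^2at/4}$.

The remaining neighbours contribute at most $\Sigma/((1-\eps)t)$, where $\Sigma=\sum_{u\sim v}S(u\to v)$. Apply Lemma~\ref{lem:boot} to the $Z(v)$ subtrees at depth two. This gives $\e[t^\Sigma\mid B_2(v)]\le t^{\kappa Z(v)}$, with $\kappa=1+\log2/\log t$. Hence $\Sigma\le\kappa Z(v)+(1-\eps)at/2$, except with probability $t^{-(1-\eps)at/2}$. Since $\kappa/(1-\eps)\le1+2\eps$ for large $t$, the second bound follows.
\end{proof}

The next proposition is the main estimate behind our upper bounds.

\begin{prop}\label{prop:key}
Fix $\delta>0$ and $\eta\in(0,1)$, and let $\rho=\delta/(1+\delta)$. For all sufficiently large $m$, all $n$ and all $s\in[1+\eta,\log m]$, the set $\cB$ defined with $t=m+s+\delta$ satisfies
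\[
\e\,\#\{v\in\cB:\deg v\le m\}\le\mu_m\exp\big(-(1-\eta)\,m\min\{I(s),\,\rho\log m\}\big).
\]
\end{prop}
\begin{proof}
Let $\eps$ be small in terms of $\delta$ and $\eta$, and put $\sigma_0=\log^2m$. For $d\le m$ and $\sigma\in[1+\eta,\sigma_0]$, Lemma~\ref{lem:excess} with $a=\eps\sigma$ and \eqref{eq:chernoff} give
\begin{equation}\label{eq:xi}
\p{\xi>\sigma\mid\deg v=d}\le\sigma e^{-mI((1-3\eps)\sigma)}+2t^{-\eps^3\sigma t/4}\le3\sigma e^{-mI((1-3\eps)\sigma)}.
\end{equation}
The last step uses $I(\sigma)\le\sigma\log\sigma$ and $\log\sigma=o(\log t)$.

Suppose that $\deg v\le m$ and $S(v)>m+s$. By \eqref{eq:split}, one of the following occurs together with $\deg v\le m$.
\begin{enumerate}
\item $\xi>\sigma_0$. By \eqref{eq:xi}, this has probability at most $m^{-2m}$.
\item $J\ge2$. This has probability at most $m^{-(2-4\eps)m}$.
\item $J=1$ and $\deg v\ge m-\sigma_0-t/(1+\delta)=(\rho-o(1))m$. This has probability at most $m^{-(\rho-o(1))m}\,m^{-(1-2\eps)m}$.
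\item $\deg v\ge m-\sigma_0$ and $\xi>s$. Since $\p{\deg v\ge m-\sigma_0}\le e^{o(m)}/m!$, this has probability at most $e^{o(m)-mI((1-3\eps)s)}/m!$.
\end{enumerate}
As $m!\le m^m$, the first three cases have total probability at most $m^{-(\rho-5\eps)m}/m!$. As $\eps\to0$, we have $I((1-3\eps)s)/I(s)\to1$ uniformly over $s\ge1+\eta$. Taking $\eps$ small and summing over $v$ completes the proof.
\end{proof}

\section{\bf Tree surgery}\label{sec:surgery}

Throughout this section $\eps\in(0,1/2)$ is fixed, $n$ is large, and constants may depend on $\eps$. Set
\[
m=\big\lceil(\tfrac12+\tfrac\eps4)L\big\rceil,\qquad
\lambda_*^2=(\tfrac12+\tfrac\eps2)L,\qquad
q^2=\frac{1/2+\eps/3}{1/2+\eps/2}<1,\qquad R=\lfloor n^{\eps/5}\rfloor.
\]
Call a vertex a \emph{hub} if its degree exceeds $m$. Let $H$ be the set of hubs of a tree $T$, and let $A_0$ be the adjacency matrix of $T-H$.

\subsection{Typical trees}

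\begin{definition}
A tree on $[n]$ is \emph{typical} if it has the following properties.
\begin{itemize}
\item[\bf T1] $\|A_0\|\le q\lambda_*$.
\item[\bf T2] Distinct hubs are at distance at least $R$, and the diameter is at most $n/2$.
\item[\bf T3] Every $v$ has $\deg v\le\log n$, $Z_2(v)\le6\log n$ and $Z_3(v)\le15\log n$.
\end{itemize}
\end{definition}

\begin{lem}\label{lem:typical}
The tree $\rt_n$ is typical whp.
\end{lem}
\begin{proof}
Apply Proposition~\ref{prop:key} with $s=\log m$, and with $\delta$ so large and $\eta$ so small that $(\frac12+\frac\eps4)(1+(1-\eta)\rho)>1$. It shows that $\cB\subset H$ whp. Since $t\sim m$, Lemma~\ref{lem:upper} gives {\bf T1}.

By Lemma~\ref{lem:counts}(i), the expected number of pairs of hubs within distance $R$ is at most $n^{2\eps/5-\eps/2+o(1)}$. By {\bf F2}, the expected number of paths on $h=\lfloor n/2\rfloor$ vertices is at most $n^2e^{-h(h-1)/(2n)}$. Both bounds tend to zero, which gives {\bf T2}.

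Finally, {\bf T3} follows from \eqref{eq:Delta} and two applications of \eqref{eq:mgf} with $y=e$. Each application has failure probability at most $n^{-4}$ per vertex.
\end{proof}

In a typical tree, for $\lambda\ge\lambda_*$, define
\begin{equation}\label{eq:G}
G=G(\lambda)=(\lambda-A_0)^{-1}=\sum_{i\ge0}\lambda^{-i-1}A_0^i .
\end{equation}
The terms with $i\ge r$ have total norm at most $q^r/((1-q)\lambda)$. For a hub $v$, let $\chi_v$ be the indicator of its neighbours. These lie in different components of $T-H$, so we may put
\[
f_v(\lambda)=\lambda-\ip{\chi_v}{G\chi_v}=\lambda-\sum_{u\sim v}G_{uu}.
\]
Since $f_v'=1+\|G\chi_v\|^2$, we have
\begin{equation}\label{eq:fprime}
1\le f_v'(\lambda)\le\log n\qquad(\lambda\ge\lambda_*).
\end{equation}

\subsection{Switchings}

Let $\zeta=\exp(-\log^2n)$.

\begin{prop}\label{prop:nonres}
Whp $\rt_n$ is typical and, for every $\lambda\in[\lambda_*,\log n]$, at most one hub $v$ has $|f_v(\lambda)|\le\zeta$.
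\end{prop}
\begin{proof}
Fix distinct $v,v'\in[n]$. Call a tree \emph{resonant} if it is typical, $v$ and $v'$ are hubs, and $|f_v(\lambda)|,|f_{v'}(\lambda)|\le\zeta$ for some $\lambda\in[\lambda_*,\log n]$. By Lemma~\ref{lem:typical} and a union bound, it suffices to show that $\rt_n$ is resonant with probability at most $n^{-4}$.

Consider the trees in which the path $v=p_0,p_1,\dots,p_\ell=v'$ has length $\ell\in[R,n/2]$. For $1\le i\le b:=\lceil40\log n\rceil$, call the block $\{p_{2i-1},p_{2i}\}$ \emph{switchable} if it is incident to exactly one edge outside the path. To \emph{switch} it is to move the end of that edge to the other vertex of the block. Switchings commute, and they preserve the path, the set of switchable blocks and the set of hubs. They therefore partition these trees into classes of size $2^Q$, where $Q$ is the number of switchable blocks.

\smallskip
\noindent{\bf Step 1: each class contains at most one resonant tree.}
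Suppose that distinct trees $T$ and $\tilde T$ in one class are resonant, at $\lambda$ and $\tilde\lambda$ respectively. The two trees agree within distance $R/2$ of $v'$. By \eqref{eq:G}, the functions $f_{v'}$ and $\tilde f_{v'}$ then differ by at most $\zeta$ on $[\lambda_*,\infty)$. The lower bound in \eqref{eq:fprime} gives $|\lambda-\tilde\lambda|\le3\zeta$, and the upper bound then gives
\begin{equation}\label{eq:close}
|f_v(\lambda)-\tilde f_v(\lambda)|\le4\zeta\log n.
\end{equation}

We now bound the same difference from below. Root $T$ at $v$. For $u\notin H$, let $T_u$ be the subtree of descendants of $u$, and let $g_u$ be the diagonal entry at $u$ of the resolvent of $T_u-H$ at $\lambda$. By the Schur complement formula and {\bf T1},
\[
g_u=\Big(\lambda-\sum_{w\notin H\text{ child of }u}g_w\Big)^{-1},\qquad\frac1\lambda\le g_u\le\frac1{(1-q)\lambda},\qquad f_v(\lambda)=\lambda-\sum_{u\sim v}g_u .
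\]
Define $\tilde g_u$ in the same way for $\tilde T$, also at $\lambda$.

Let $\{p_j,p_{j+1}\}$ be the first block at which the trees differ. The argument that follows is symmetric in the two trees, so assume that the extra edge is at $p_j$ in $T$. In $T$ the vertex $p_j$ has two children, neither a hub by {\bf T2}, and their $g$-values sum to at least $2/\lambda$. In $\tilde T$ its only child is $p_{j+1}$, which has two children, so
\[
\tilde g_{p_{j+1}}\le\Big(\lambda-\frac2{(1-q)\lambda}\Big)^{-1}\le\frac3{2\lambda}.
\]
The identity $\frac1{\lambda-a}-\frac1{\lambda-a'}=\frac{a-a'}{(\lambda-a)(\lambda-a')}$ now gives $g_{p_j}-\tilde g_{p_j}\ge\lambda^{-3}/2$. The side branches at $p_0,\dots,p_{j-1}$ are the same in both trees. So by the same identity, each step towards $p_1$ multiplies the difference by at least $\lambda^{-2}$. Hence
\[
|f_v(\lambda)-\tilde f_v(\lambda)|\ge\tfrac12\lambda^{-2j-1}\ge\exp(-O(\log n\log\log n)),
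\]
which contradicts \eqref{eq:close}.

\smallskip
\noindent{\bf Step 2: the classes are large.}
By Step 1, the probability of resonance is at most $\e[2^{-Q}\mathbf 1_{R\le\ell\le n/2}]$. Given the path, the other edges form a uniform forest rooted at its vertices. In the description {\bf F1}, a block is switchable exactly when it receives one ball. Discarding the ball thrown at the roots changes $Q$ by at most one, and leaves $n_1=n-\ell-2\in[n/3,n]$ uniform balls.

Replace $n_1$ by a Poisson$(n_1)$ variable, which equals $n_1$ with probability at least $1/(e\sqrt n)$. The blocks are then independently switchable with probability $xe^{-x}\ge1/4$, where $x=2n_1/n\in[2/3,2]$. The expectation is therefore at most $2e\sqrt n\,(7/8)^b\le n^{-4}$.
\end{proof}

\section{\bf Proofs of the main results}\label{sec:end}

\subsection{All eigenvalues}

\begin{prop}\label{prop:stair}
For each small $\eps>0$ there are $c,K>0$ with the following property. If $K\le m\le\log n$, then with probability at least $1-e^{-cm}$,
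\begin{equation}\label{eq:stair}
N(m+1+\theta+\eps)\le D(m)\le N(m+1+\theta-\eps).
\end{equation}
If also $\mu_m\ge e^m$, the same holds with both inequalities strict.
\end{prop}
\begin{proof}
Put $t_\pm=m+1+\theta\pm\eps$, and define $\cB$ with $t=t_+$ and $\delta=\eps/4$. We count vertices of six kinds.
\begin{itemize}
\item $W_1$ counts those with $\deg v=m+1$ and $Z(v)=\lceil(\theta+\eps/4)m\rceil$.
\item $W_2$ counts those with $\deg v=m$ and $Z(v)=\lceil(1+\theta-\eps/2)m\rceil$.
\item $Y_1$ counts those in $\cB$ with $\deg v\le m$.
\item $Y_2$ counts those in $\cB$ that are counted by $W_1$.
\item $Y_3$ counts those with $\deg v=m+1$ and $Z(v)\le(\theta-\eps)(m+1)$.
\item $Y_4$ counts those of degree at least $m$ that have another such vertex within distance $5$.
\end{itemize}
Let $Y=Y_1+\dots+Y_4$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\begin{equation}\label{eq:WY}
N(t_+)\le D(m)-W_1+Y,\qquad N(t_-)\ge D(m)+W_2-Y.
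\end{equation}

Let $u=\mu_me^{-mI(\theta)}=\mu_me^{-mI(1+\theta)}$. We claim that for some $c_1>0$ and all large $m$,
\[
\e W_1,\ \e W_2\ge ue^{c_1m},\qquad\e Y\le ue^{-c_1m}.
\]
For $W_1$, $W_2$ and $Y_3$ this follows from \eqref{eq:local}, because $I$ is strictly decreasing on $(0,1]$ and strictly increasing on $[1,\infty)$. For $Y_1$, use Proposition~\ref{prop:key} with $s=1+\theta+3\eps/4$ and $\eta$ small. For $Y_4$, use Lemma~\ref{lem:counts}(i).

For $Y_2$, define heavy neighbours with $\eps/10$ in place of $\eps$. By \eqref{eq:split}, a vertex counted by $Y_2$ has either $J\ge1$ or $\xi>\theta+3\eps/4\ge(1+\eps/5)Z(v)/t+\eps/4$. So Lemma~\ref{lem:excess} gives $\e Y_2\le\mu_mm^{-c_2m}$ for some $c_2>0$. This proves the claim.

By Markov's inequality, $Y<u$ with probability at least $1-e^{-c_1m}$. If $u\le1$, this means that $Y=0$, and \eqref{eq:WY} gives \eqref{eq:stair}.

Suppose now that $u>1$, which is the case if $\mu_m\ge e^m$. By Lemma~\ref{lem:counts},
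\[
\mathrm{Var}\,W_i\le\e W_i+O\Big(\frac{nm}{(m-1)!^2}\Big)+O(n^{-1/2})(\e W_i)^2\le2\e W_i+O(e^{-m/2})(\e W_i)^2 .
\]
By Chebyshev's inequality, $W_1,W_2>u$ with probability $1-O(e^{-c_1m}+e^{-m/2})$. Then \eqref{eq:WY} gives \eqref{eq:stair} with strict inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For fixed large $K$, with probability $1-O(e^{-cK})-o(1)$ we have $\Delta\le\log n$ and \eqref{eq:stair} holds for all $m\in[K,\log n]$. Work on this event. If $d_k=m>K$, then $D(m)<k\le D(m-1)$, and so $m+\theta-\eps<\lambda_k^2\le m+1+\theta+\eps$. By \eqref{eq:D}, whp $d_k>K$ for all $k\le k_n$. Letting $K\to\infty$ proves the first claim.

On the same event, every $k\le n/2$ with $d_k\le K$ has $0\le\lambda_k\le\sqrt{K+2}$. This proves tightness.

For optimality, assume $\gamma<1$ and take $m=\lfloor(1-\gamma/2)L\rfloor$. Then $\mu_m=n^{\gamma/2+o(1)}$, so whp $D(m)<k_n$ and \eqref{eq:stair} holds strictly. Both $k=D(m)$ and $k=D(m)+1$ then satisfy $|\lambda_k^2-(m+1+\theta)|\le\eps$. The first has $d_k\ge m+1$, and the second has $d_k\le m$.
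\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
By monotonicity in $k$, we may assume $\gamma<\infty$. For $|j|=O(\sqrt L)$ we have $\mu_{m_0-j}=m_0^{j+O(1)}$. So \eqref{eq:D} and the inequalities of Markov and Chebyshev show that whp $d_k=m_0-\log k/\log m_0+O(1)$. The case $k=1$ gives $a_n=m_0+O(1)$. By Theorem~\ref{thm:all}, whp
\[
\sqrt{a_n}-\lambda_k=\frac{\log k/\log m_0+O(1)}{(2+o(1))\sqrt L}=\frac\gamma2+o(1).\qedhere
\]
\end{proof}

\subsection{The top eigenvalue}

\begin{proof}[Proof of Theorem~\ref{thm:top}(b)]
Write $s=s_n$. Passing to a subsequence, we may assume that $s$ is bounded or tends to infinity.

\smallskip\noindent{\bf Upper bound on the probability.}
Fix $\delta,\eta>0$ with $s-\delta\ge1+\eta$ for large $n$. Suppose that $\Delta=m>m_0$ and $\lambda_1^2>m+s$, and take $t=m+\min\{s-\delta,\log m\}+\delta$. By Lemma~\ref{lem:upper}, $\cB$ contains a vertex, necessarily of degree at most $m$. We have $\sum_{m>m_0}\mu_m\le2\log^2n$ and $I(\log m)\ge\log m$. So Proposition~\ref{prop:key} and \eqref{eq:Delta} give
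\[
\p{\lambda_1^2>\Delta+s}\le n^{-2}+2\log^2n\cdot\exp\big(-(1-\eta)\,m_0\min\{I(s-\delta),\,\rho\log m_0\}\big).
\]
Recall that $m_0\sim L$ and $m_0\log m_0\sim\log n$. If $s$ is bounded, let $\delta,\eta\to0$. If $s\to\infty$, then $I(s-\delta)\sim I(s)$, and we let $\delta\to\infty$ and $\eta\to0$.

\smallskip\noindent{\bf Lower bound on the probability.}
Now let $m\sim L$ be the least integer with $(m-1)!\ge4n$, so that $n\p{\deg v=m}\ge1/(12m)$. Let $E_v$ be an event determined by $B_2(v)$ on which $\deg v=m$, $Z(v)\le m^2$, and all neighbours of $v$ have degree less than $m$. Given such a ball, {\bf F1} shows that the expected number of other vertices of degree at least $m$ is at most $n/(m-1)!+m^2/(m-2)!\le1/2$. The events ``$v$ is the unique vertex of maximum degree'' are disjoint for different $v$. Hence
\[
\p{\Delta=m\text{ and some }E_v\text{ occurs}}\ge\frac1{24m}\,\p{E_v\mid\deg v=m}.
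\]
Given $\deg v=m$ and $Z(v)=z$, the $z$ vertices at distance two are allocated to the $m$ neighbours like independent uniform balls. We make two choices of $E_v$.

If $s\le\log m$, require in addition that $Z(v)=z:=\lfloor sm\rfloor+1$. Some neighbour then receives $m-1$ or more balls with probability at most $m(z/m)^{m-1}/(m-1)!=o(1)$. So $\p{E_v\mid\deg v=m}=e^{-(1+o(1))LI(s)}$ by \eqref{eq:local}. On $E_v$, Lemma~\ref{lem:lower} gives $\lambda_1^2>m+s$.

For any $s\le\sqrt L/2$, we may instead require that $Z(v)=m-2$ and that all these vertices are attached to one neighbour. This has conditional probability $e^{-O(m)}m^{3-m}=n^{-1+o(1)}$. The tree then contains two adjacent vertices with $m-2$ further neighbours each. The top eigenvalue of this double star solves $\lambda^2=\lambda+m-2$, so $\lambda_1^2\ge m-2+\sqrt{m-2}>m+s$.

Since $LI(s)>\log n$ when $s>\log m$, these two choices give the required bound.
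\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}(a)]
Fix $\eps\in(0,1)$. Apply Lemma~\ref{lem:lower} to a vertex of maximum degree. With \eqref{eq:local} and \eqref{eq:Delta}, this gives
\[
\p{\lambda_1^2<\Delta+1-\eps}\le n^{-2}+\sum_{m_0<m\le\log n}\mu_{m-1}\,e^{-mI(1-\eps)+O(\log m)}\le e^{-cL}
\]
for some $c>0$. Part (b) gives a bound of the same form for $\p{\lambda_1^2>\Delta+1+\eps}$. Since $0\le\lambda_1^2-\Delta\le3\Delta$,
\[
\e|\lambda_1^2-\Delta-1|\le\eps+O(e^{-cL}\log n)+3n\p{\Delta>\log n}=\eps+o(1).
\]
For the second claim, write $\lambda_1-\sqrt\Delta=(\lambda_1^2-\Delta)/(\lambda_1+\sqrt\Delta)$. The ratio $2\sqrt L/(\lambda_1+\sqrt\Delta)$ tends to $1$ in probability and is bounded on $\{\Delta>m_0\}$. The complementary event is negligible by \eqref{eq:Delta}.
\end{proof}

\subsection{Eigenvectors}

\begin{proof}[Proof of Theorem~\ref{thm:loc}(a)]
We use the notation of Section~\ref{sec:surgery} and work on the event of Proposition~\ref{prop:nonres}. By \eqref{eq:D} and Theorem~\ref{thm:all}, whp $\lambda_k\in[\lambda_*,\log n]$ for all $k\le n^{1/2-\eps}$. Let $x$ be an eigenvector for such an eigenvalue $\lambda$, and let $\mathbf e_v$ denote the coordinate vectors. No two hubs are adjacent, so the eigenvalue equations off $H$ and on $H$ give, respectively,
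\[
x=\sum_{v\in H}x_v(\mathbf e_v+G\chi_v),\qquad f_v(\lambda)\,x_v=\sum_{v'\in H\setminus\{v\}}\ip{\chi_v}{G\chi_{v'}}\,x_{v'}.
\]
By {\bf T2} and \eqref{eq:G}, the last sum is at most $e^{-cR}\max_{v'\in H}|x_{v'}|$ in absolute value, for some $c>0$.

Let $v$ be a hub maximizing $|x_v|$. Then $x_v\ne0$ and $|f_v(\lambda)|\le e^{-cR}\le\zeta$. By Proposition~\ref{prop:nonres}, this hub is determined by $\lambda$. Thus no eigenvector for $\lambda$ vanishes at $v$, and so $\lambda$ is simple.

Normalize so that $x_v=1$. Every other hub $v'$ has $|f_{v'}(\lambda)|>\zeta$, and hence $|x_{v'}|\le e^{-cR}/\zeta$. Therefore
\begin{equation}\label{eq:shape}
\|x-\mathbf e_v-G\chi_v\|\le e^{-cR/2}.
\end{equation}

Write $d=\deg v$, and let $\psi=A_0\chi_v$ be the indicator of the vertices at distance two from $v$. Then $G\chi_v=(\chi_v+G\psi)/\lambda$. Using this twice, together with $\ip{\chi_v}\psi=0$, the bound on $f_v(\lambda)$ becomes
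\begin{equation}\label{eq:lam}
\lambda^2=d+\frac{\ip\psi{G\psi}}\lambda+O(e^{-cR/2})=d+O(\log\log n).
\end{equation}
Here we used $\|\psi\|^2\le6\log n$ and $\|G\|=O(1/\lambda)$. It follows that
\[
\Big\|G\chi_v-\frac{\chi_v}{\sqrt d}\Big\|\le\Big|\frac{\sqrt d}\lambda-1\Big|+\frac{\|G\psi\|}\lambda=O\Big(\frac{\sqrt{\log n}}L\Big).
\]
With \eqref{eq:shape}, this proves the first estimate.

Only the terms $i\ge r$ of \eqref{eq:G} contribute to $G\chi_v$ at distance more than $r$ from $v$. Their contribution has norm $O(q^r\sqrt d/\lambda)=O(q^r)$, which proves the second estimate. The vertices $v_k$ are distinct because the $x_k$ are orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}(b)]
We use the standard construction of eigenvectors from repeated pendant subtrees; compare \cite{BES}. Let $j=\lfloor(1-\eps)L/2\rfloor$ and $h=2j+3$. Let $\tau$ be the tree whose root has two children, each with $j$ leaf children. Let $W$ count the copies of $\tau$ that are joined to the rest of $\rt_n$ by a single edge at their root. Distinct copies are disjoint, since $n>2h$.

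A given labelled copy occurs in $(n-h)^{n-h-1}$ trees, and two given disjoint copies occur together in $(n-2h)^{n-2h}$ trees. Hence
\[
\e W\sim\frac{ne^{-h}}{2\,j!^2}=n^{\eps+o(1)},\qquad\e\,W(W-1)\sim(\e W)^2,
\]
and whp $W\ge n^{\eps/2}$.

Each copy supports an eigenvector of $\rt_n$ with eigenvalue $\sqrt j$. It equals $\sqrt j$ at one child of the root and $1$ at the leaves of that child, takes the opposite values on the other star, and vanishes elsewhere. The normalized sum of these $W$ vectors has all entries at most $W^{-1/2}$ in absolute value. Finally, by Proposition~\ref{prop:stair}, whp at most $D(j-2)\le n^{1/2+\eps}$ eigenvalues are greater than or equal to $\sqrt j$.
\end{proof}

\subsection{The limit law}

\begin{proof}[Proof of Theorem~\ref{thm:top}(c)]
Let $m_1=m_0-\lceil\log^2L\rceil$ and $V^*=\{v:\deg v\ge m_1\}$, so that $\e|V^*|\le\exp(O(\log^3L))$. Define
\[
M=\max_{v\in V^*}\Big(\deg v+\frac{Z(v)}{\deg v}\Big).
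\]

\noindent{\bf Step 1: whp $M\le\lambda_1^2\le M+L^{-2/3}$.}
The lower bound is Lemma~\ref{lem:lower}. For the upper bound, apply \eqref{eq:lam} to $\lambda=\lambda_1$, with $\eps=1/4$. Since whp $\lambda_1^2\ge\Delta>m_0$, the centre $v$ lies in $V^*$.

By {\bf F1}, given the neighbours of a vertex, each has more than $L^{1/4}$ further neighbours with probability at most $1/\lfloor L^{1/4}\rfloor!$. So whp this happens to no neighbour of a vertex of $V^*$. With {\bf T3}, we then get $\|A_0\psi\|^2\le L^{1/4}Z_2(v)+Z_3(v)=O(L^{1/4}\log n)$.

Now $G=\lambda^{-1}+\lambda^{-2}A_0+\lambda^{-2}A_0GA_0$ and $\ip\psi{A_0\psi}=0$. So \eqref{eq:lam} gives
\[
\lambda_1^2=d+\frac{Z(v)}{\lambda_1^2}+O\Big(\frac{L^{1/4}\log n}{L^2}\Big)\le d+\frac{Z(v)}d+L^{-2/3}.
\]

\noindent{\bf Step 2: the expected number of exceedances.}
The function $\Lambda_n$ decreases continuously from $n$ to $0$. By monotonicity, it suffices to fix $\Lambda\in(0,\infty)$, define $x_n$ by $\Lambda_n(x_n)=\Lambda$, and show that $\p{\lambda_1^2\le x_n}\to e^{-\Lambda}$. By Step 1, it is enough to show that $\p{M\le x}\to e^{-\Lambda}$ for $x=x_n$ and for $x=x_n-L^{-2/3}$.

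Write $\nu_m=n/(e(m-1)!)$. Since $\Lambda_n(m_0+1)\ge\nu_{m_0}/2\to\infty$, we have $x_n>m_0+1$ for large $n$. Let $W$ count the $v\in V^*$ with $\deg v\le\log n$, $Z(v)\le6\log n$ and $\deg v+Z(v)/\deg v>x$. By {\bf T3}, it suffices to show that $\p{W=0}\to e^{-\Lambda}$. We first compare $\e W$ with $\Lambda_n(x_n)$, degree by degree.

For $m=m_0-j$ with $j\ge1$, we have $\nu_m\le L^{O(1)}m_0^j$. The Gaussian factor in $\Lambda_n(x_n)$ is at most $e^{-mj^2/2}\le e^{-j(m_0-1)/2}$. If $m\ge m_1$, then \eqref{eq:chernoff} gives $\p{Z(v)>m(x-m)\mid\deg v=m}\le e^{-cjm_0}$. So these degrees contribute $o(1)$ to both quantities. The same is true of the degrees $m>\log n$.

For $m_0\le m\le\log n$, put $y_m=\sqrt m(x_n-m-1)$. Then $m(x-m)=m+\sqrt m\,(y_m+O(L^{-1/7}))$. Cram\'er's moderate deviation theorem \cite[Section XVI.7]{Fel} shows that a Poisson$(m)$ variable exceeds $m+y\sqrt m$ with probability $(1+o(1))\bar\Phi(y)$, uniformly for $y\le1+\log L$. Using \eqref{eq:local}, and monotonicity when $y_m>\log L$, we obtain
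\[
\p{m(x-m)<Z(v)\le6\log n\mid\deg v=m}=(1+o(1))\bar\Phi(y_m)+O(e^{-c\log^2L}),
\]
uniformly in $m$. As $\sum_{m\ge m_0}\nu_m=L^{O(1)}$, we conclude that $\e W\to\Lambda$.

\smallskip
\noindent{\bf Step 3: Poisson convergence.}
By Lemma~\ref{lem:counts}(ii), tuples at pairwise distances at least $5$ contribute $\Lambda^j+o(1)$ to the $j$th factorial moment of $W$. By Lemma~\ref{lem:counts}(i), the probability that two vertices of $V^*$ lie within distance $4$ is at most $n^{-1+o(1)}$. Negative association gives $\e|V^*|^{2j}=n^{o(1)}$. By the Cauchy--Schwarz inequality, the other tuples therefore contribute $o(1)$. Hence $W$ converges in distribution to a Poisson$(\Lambda)$ variable, and $\p{W=0}\to e^{-\Lambda}$.
\end{proof}

\end{document}
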